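\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage[noabbrev,capitalize]{cleveref}
\crefname{equation}{}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
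\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\anti}{\mathsf S}

\title{When Joints Meet Noncommutativity: \linebreak Division Rings and the Limits of Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The joints theorem of Tidor, Yu and Zhao says that over any field, $N$ flats of dimension $k$ in a space of dimension $km$ form $O(N^{m/(m-1)})$ joints.
Chao and Yu extended it to hypergraph joints, recast it as an entropy inequality, and deduced bounds on partial shadows of set systems.
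They asked whether those bounds need geometry, and they suggested that the polynomial method may be closely tied to the entropy method.

In this paper, we show that the geometric theorem depends on the commutativity of multiplication.
There is a division ring over which it fails by a power of $N$ whenever $k,m\geq 3$, and also for $k=2$ and all large $m$.
For a fixed large $k$ it fails completely: three families of $N$ flats can form $N^2$ joints, which is the trivial upper bound.
Such configurations also exist in entropic matroids, so no collection of information inequalities, Shannon or not, implies the theorem.
The results on set systems behave in the opposite way, and we answer the question of Chao and Yu by giving short probabilistic proofs of both of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The joints theorem and its generalizations}
How many points of $\RR^3$ can lie on three non-coplanar lines from a given set of $N$ lines?
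Such points are called joints.
The question was raised by Chazelle et al.\ \cite{CEG92}, and Guth and Katz \cite{GK10} showed with the polynomial method that the answer is $\Theta(N^{3/2})$.
Their theorem was soon extended to all dimensions \cite{KSS10,Qui09} and all fields (see \cite{CI14}).

Flats of higher dimension took another decade.
We say that $m$ flats of dimension $k$ in $\FF^{km}$ \emph{form a joint} at $p$ if they all contain $p$ and $\FF^{km}$ is the direct sum of their direction spaces.
Any two of these flats determine $p$, so $N$ flats form $O(N^2)$ joints.
After a nearly sharp result of Yang \cite{Yang16} over $\RR$, the correct order of magnitude was found by Tidor, Yu and Zhao.

\begin{theorem}[Tidor--Yu--Zhao \cite{TYZ22}]\label{thm:TYZ}
Over any field $\FF$, a set of $N$ flats of dimension $k$ in $\FF^{km}$ forms $O_{k,m}(N^{m/(m-1)})$ joints.
\end{theorem}

Chao and Yu \cite{CY24} generalized \cref{thm:TYZ} to joints whose local shape is prescribed by a hypergraph $\cH$.
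The exponent becomes the fractional edge-covering number $\rho^*(\cH)$, as in the theorem of Friedgut and Kahn \cite{FK98} on counting copies of $\cH$.
They derived this from an entropy inequality that they call the \emph{geometric Shearer's inequality} \cite[Theorem 1.15]{CY24}.
For a random joint $p$ formed by flats $F_1,\dots,F_m$, it gives
\begin{equation}\label{eq:geom-shearer}
H(p)\leq \frac{1}{m-1}\sum_{i=1}^m H(F_i)+O_{k,m}(1).
\end{equation}

\subsection{The role of the polynomial method}
Polynomials appear nowhere in these statements, and \cref{eq:geom-shearer} looks like an inequality that should follow from the usual properties of entropy.
Friedgut and Kahn did use entropy, and Chao and Yu point to this as a sign that the two methods may be related at a deeper level.
It is therefore natural to ask which properties of $\FF^d$ a proof has to use.

The closest earlier work is that of Guth and Suk \cite{GS15}.
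They showed that in a simple matroid, $N$ lines form $o(N^2)$ joints, and that $\Omega(N^{2-\epsilon})$ joints are possible for every $\epsilon>0$.
Thus submodularity of dimension is not enough.
However, vector spaces satisfy much more than the matroid axioms.
Their subspaces form a modular lattice, Desargues' theorem holds, and dimensions obey all information inequalities, including the non-Shannon ones discovered by Zhang and Yeung \cite{ZY98}.
The result of Guth and Suk does not say whether these tools suffice.
We show that for \cref{thm:TYZ} they do not.

\subsection{Joints over division rings}
Let $D$ be a division ring.
We regard $D^d$ as a right vector space, and we define flats and joints as before.
Bases, dimension and Gaussian elimination work as they do over a field.
What is lost is Pappus' theorem, which is equivalent to commutativity.
See \cite{PS25,Izo26} for recent work on which of the classical incidence theorems survive.

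Let $J_D(k,m;N)$ be the largest number of joints formed by at most $N$ flats of dimension $k$ in $D^{km}$, and set
\[\theta_D(k,m)=\limsup_{N\to\infty}\frac{\log J_D(k,m;N)}{\log N}.\]
For an infinite field we have $\theta_D(k,m)=m/(m-1)$, and for every division ring we have $\theta_D(k,m)\leq 2$.
Our main theorem is the following.

\begin{theorem}\label{thm:main}
There are a division ring $D$ of characteristic zero and constants $k_0,c>0$ with the following properties.
\begin{enumerate}[(a)]
\item Let $k\geq k_0$ and let $N$ be a power of $2$. There are three families of $N$ flats of dimension $k$ in $D^{3k}$ and $N^2$ joints, each formed by one flat from each family.
\item We have
\[\theta_D(3,3)\geq \frac{3\log 3}{\log(27/4)}=1.7259\ldots,\]
and $\theta_D(k,m)>m/(m-1)$ for all $k\geq 3$ and $m\geq 3$.
\item For all sufficiently large $m$, we have
\[\theta_D(2,m)\geq 1+\frac{c}{m^{9/10}\log m}>\frac{m}{m-1}.\]
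\end{enumerate}
Such a division ring also exists in every sufficiently large prime characteristic.
\end{theorem}

So \cref{thm:TYZ} fails over $D$ for every $k\geq 2$, and with it the hypergraph joints theorem and the geometric Shearer's inequality.
Part (a) is exactly optimal, since a joint is determined by its flats in the first two families.
It also shows that even the $o(N^2)$ bound, which holds for lines in every matroid, has no analogue for flats of bounded dimension over division rings.

We do not decide the case of lines, nor that of planes in $D^6$.
We also make no attempt to compute $k_0$.

The simplest instance of the construction can be checked by hand.

\begin{example}\label{ex:spin}
For $u,v\in D^3$, let $u\times v=(u_2v_3-u_3v_2,\ u_3v_1-u_1v_3,\ u_1v_2-u_2v_1)$.
The map $v\mapsto u\times v$ is right linear.
If every entry of $u$ commutes with every entry of $v$, then $u\times v=-v\times u$.
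However, $u\times u$ need not vanish.
Our ring $D$ contains triples $\tau^{(1)},\tau^{(2)},\ldots\in D^3$ satisfying the angular momentum relation
\[\tau^{(j)}\times\tau^{(j)}=\tau^{(j)}.\]
Entries of different triples commute, and all the entries are linearly independent over $\QQ$.
For $I\subseteq[n]$, the sum $s_I=\sum_{j\in I}\tau^{(j)}$ again satisfies $s_I\times s_I=s_I$.

Use coordinates $(x,y,z)\in (D^3)^3$, and for each $I\subseteq[n]$ take the three $3$-flats
\[\{x=s_I,\ z=s_I\times y\},\qquad \{y=s_I,\ z=-s_I\times x\},\qquad \{x+y=s_I,\ z=x-s_I\times x\}.\]
Let $I,I'$ be disjoint, and put $u=s_I$ and $v=s_{I'}$.
The point $(u,v,u\times v)$ lies on the flats of the three kinds indexed by $I$, $I'$ and $I\cup I'$, respectively.
Their direction vectors have the forms
\[(0,\ b,\ u\times b),\qquad (a,\ 0,\ -v\times a),\qquad (w,\ -w,\ w-(u+v)\times w).\]
If three such vectors sum to zero, then $a=-w$ and $b=w$, and the last coordinate gives $w=0$.
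Hence the point is a joint.
We have found $3\cdot 2^n$ flats with $3^n$ joints, and $3>2^{3/2}$.
\end{example}

\subsection{Joints in entropic matroids}
A finite matroid with ground set $E$ and rank function $\rk$ is \emph{entropic} if there are random variables $(Z_e)_{e\in E}$ with finite support and a number $h>0$ such that
\[H\big((Z_e)_{e\in S}\big)=h\cdot \rk(S)\quad\text{for all }S\subseteq E.\]
We call it \emph{multilinear} if the $Z_e$ can be taken to be images of one uniformly random vector over a finite field under linear maps.
In a simple matroid, a \emph{$k$-flat} is a flat of rank $k+1$.
Extending the definition in \cite{GS15}, we say that $m$ such flats form a joint at a common element if their union has rank $km+1$.

\begin{theorem}\label{thm:entropic}
All three parts of \cref{thm:main} remain true when configurations in $D^{km}$ are replaced by configurations in simple multilinear matroids of rank $km+1$.
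In particular, they hold in entropic matroids.
\end{theorem}

Consider any argument that uses the ambient space only through the dimensions of spans, together with facts that hold for all entropy functions or for all subspace arrangements over finite fields.
By \cref{thm:entropic}, it cannot prove \cref{thm:TYZ} or \cref{eq:geom-shearer}.
Indeed, a uniformly random joint in part (a) has $H(p)=2\log_2N$, while the right hand side of \cref{eq:geom-shearer} is $\frac32\log_2N+O(1)$.

\subsection{The partial shadow problem}
Joints have been applied to extremal set theory.
For a hypergraph $\cH$ on $[d]$, let $\cC_t(\cH)$ be obtained by adding the same $t$ new vertices to every edge.
Let $M(\cC_t(\cH),n)$ be the largest number of $(d+t)$-sets that span a copy of $\cC_t(\cH)$ in a hypergraph with $n$ edges.
Write $K_d^{(d-1)}$ for the complete $(d-1)$-uniform hypergraph on $[d]$.

\begin{theorem}[Chao--Yu \cite{CY24}]\label{thm:partial}
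If $\cH$ has no isolated vertices, then $M(\cC_t(\cH),n)=O_{\cH}(n^{\rho^*(\cH)})$, uniformly in $t$.
\end{theorem}

\begin{theorem}[Chao--Yu \cite{CY23}, conjectured by Bollob\'as and Eccles \cite{BE15}]\label{thm:BE}
If $d\geq 2$ and $n=\binom{x}{d-1}$ for a real number $x\geq d$, then $M(\cC_t(K_d^{(d-1)}),n)\leq\binom xd$ for all $t$.
\end{theorem}

Both theorems were deduced from joints theorems, and it is asked in \cite{CY24} whether they can be proved without incidence geometry.
In view of \cref{thm:entropic}, one might expect the answer to be no.
We show that it is yes.
\cref{thm:partial} follows from the ordinary Shearer's inequality, and \cref{thm:BE} follows from a comparison of exponential random variables.
The statements here are not new, but the proofs show that the obstruction in \cref{thm:entropic} does not reach the set systems.

\subsection{Proof strategy}
Small configurations can have more joints than a grid would suggest.
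For instance, Shearer's inequality fails by a constant amount for the three ways of contracting an edge of a triangle.
The $n$-th Cartesian power of such an example turns this constant into a power of $N$.
Over a field this is harmless, because the dimension of the flats grows with $n$.
Our main idea is that over a division ring, one can take Cartesian powers \emph{without increasing the dimension}.

To do so, we place the small example in the group $1+\fm\otimes D$, where $\fm$ is a commutative nilpotent algebra.
This group is also an affine space over $D$, and cosets of the subgroups coming from subalgebras of $\fm$ are flats.
If $D$ contains many commuting copies of the coefficients, then we can multiply the copies of the example inside this one group.

It remains to realize the small example using linearly independent subalgebras.
To first order, every cycle in the example forces a linear dependence among them.
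We break these dependences with commutator terms, as the relation $\tau\times\tau=\tau$ does in \cref{ex:spin}.
For planes, we use double commutators along the long cycles of a graph with large girth.
For part (a), the example is the Latin square of order $2$.
Independence then becomes a functional equation $f_1+f_2+f_3=0$, which we solve with the representation theory of $\fsl_3$.

\subsection*{Paper organization}
\cref{sec:tool} defines the division ring and collects a few elementary operations on configurations.
In \cref{sec:key}, we state the key construction, \cref{thm:seeds}, and deduce \cref{thm:main} from it.
The construction is carried out in \cref{sec:seeds}.
We prove \cref{thm:entropic} in \cref{sec:entropic}, and we give the new proofs of \cref{thm:partial,thm:BE} in \cref{sec:shadow}.

\section{Toolbox}\label{sec:tool}
For a Lie algebra $\fg$ over a field $\FF$, let $U(\fg)$ be its universal enveloping algebra, and let $U(\fg)_{\leq j}$ be the span of the products of at most $j$ elements of $\fg$.
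We use the following standard facts. See \cite[Chapter V]{Jac62} for the first two and \cite{Zas54} for the third.

\begin{proposition}\label{prop:env}
Let $\fg$ be finite-dimensional.
\begin{enumerate}
\item The graded algebra $\bigoplus_j U(\fg)_{\leq j}/U(\fg)_{\leq j-1}$ is the symmetric algebra of $\fg$. In particular, reordering a product of $j$ elements of $\fg$ changes it by an element of $U(\fg)_{\leq j-1}$.
\item The ring $U(\fg)$ is a Noetherian domain, and so it has a division ring of fractions.
\item If $\FF$ has positive characteristic, then this division ring is finite-dimensional over its center.
\end{enumerate}
\end{proposition}

Recall also that $U(\fg)$ is a cocommutative Hopf algebra.
The coproduct $\Delta$, counit $\eps$ and antipode $\anti$ are given on $a\in\fg$ by $\Delta a=a\otimes 1+1\otimes a$, $\eps(a)=0$ and $\anti a=-a$.
The first two are algebra homomorphisms, and $\anti$ reverses products.

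Throughout the paper, $\FF$ is a prime field and
\[R=U(\fsl_3(\FF)),\qquad R^+=\ker\eps.\]
In terms of matrix units, the elements $t_1=E_{32}-E_{23}$, $t_2=E_{13}-E_{31}$ and $t_3=E_{21}-E_{12}$ of $\fsl_3(\FF)\subseteq R^+$ satisfy
\begin{equation}\label{eq:so3}
[t_1,t_2]=t_3,\qquad [t_2,t_3]=t_1,\qquad [t_3,t_1]=t_2.
\end{equation}

\begin{definition}\label{def:D}
Let $D_{\FF,n}$ be the division ring of fractions of $R^{\otimes n}=U(\fsl_3(\FF)^{\oplus n})$.
The inclusion $R^{\otimes n}\subseteq R^{\otimes (n+1)}$ extends to the rings of fractions, and we set $D_\FF=\bigcup_n D_{\FF,n}$.
\end{definition}

This is an infinite division ring, and we will prove \cref{thm:main} with $D=D_\FF$.
The next two lemmas hold over any infinite division ring $D$.
We call flats \emph{independent} if the sum of their direction spaces is direct.

\begin{lemma}\label{lem:project}
Let $k\geq 1$ and $m\geq 2$.
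For $i\in[m]$, let $\cF_i$ be a finite family of $k_i$-flats in $D^d$, where $k_i\leq k$.
Let $\cJ$ be a finite non-empty set of points, each lying on independent flats $F_1\in\cF_1,\dots,F_m\in\cF_m$.
Then there are families $\cF_i'$ of $k$-flats in $D^{km}$ with $\abs{\cF_i'}\leq\abs{\cF_i}$ that form at least $\abs{\cJ}$ joints, each using one flat from each family.
\end{lemma}
\begin{proof}
Embed $D^d$ in $D^d\times D^{k-k_1}\times\dots\times D^{k-k_m}$, and add the factor $D^{k-k_i}$ to the direction space of every flat in $\cF_i$.
Now all flats have dimension $k$, and independence is preserved.

Suppose that the ambient dimension exceeds $km$.
For each $p\in\cJ$, consider the sum of the direction spaces of its $m$ flats.
For distinct $p,p'\in\cJ$, consider $(p-p')D$.
A vector space over an infinite division ring is not a finite union of proper subspaces, so some vector $v$ lies in none of these subspaces.
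The quotient map by $vD$ is injective on $\cJ$, and it sends the $m$ flats at each point to independent $k$-flats.
We discard all other flats, and repeat until the ambient dimension is $km$.
\end{proof}

Taking all the $\cF_i$ equal shows that $\theta_D(k,m)$ is non-decreasing in $k$.

\begin{lemma}\label{lem:add-color}
If $\theta_D(k,m)>m/(m-1)$, then $\theta_D(k,m+1)>(m+1)/m$.
\end{lemma}
\begin{proof}
Suppose that at most $N$ flats in $D^{km}$ form $J\geq N$ joints.
Choose $T\subseteq D^k$ of size $\lceil J/N\rceil$.
In $D^{km}\times D^k$, take the flats $F\times\{t\}$ for each given flat $F$ and each $t\in T$, and the flats $\{p\}\times D^k$ for each joint $p$.
These are at most $3J$ flats, and they form at least $J^2/N$ joints.
Hence $\theta_D(k,m+1)\geq 2-1/\theta_D(k,m)>(m+1)/m$.
\end{proof}

\section{Key construction}\label{sec:key}
This section describes the small examples that we need, and shows how their powers give \cref{thm:main}.

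Let $\fm$ be a finite-dimensional commutative associative $\FF$-algebra, without a unit, that is nilpotent.
For any unital $\FF$-algebra $A$, the set $1+\fm\otimes A$ is a group under the multiplication of $(\FF\oplus\fm)\otimes A$.
If $\fm'$ is a subalgebra of $\fm$, then $1+\fm'\otimes A$ is a subgroup.

\begin{definition}\label{def:seed}
Let $\pi_1,\dots,\pi_m$ be functions on a finite set $X$.
A \emph{seed} for $(X;\pi_1,\dots,\pi_m)$ over $\FF$ consists of an algebra $\fm$ as above, subalgebras $\fm_1,\dots,\fm_m$, and distinct elements $g_x\in 1+\fm\otimes R^+$ for $x\in X$, such that
\begin{enumerate}[(S1)]
\item the sum $\fm_1+\dots+\fm_m$ is direct as a sum of vector spaces, and
\item $g_x^{-1}g_y\in 1+\fm_i\otimes R$ whenever $\pi_i(x)=\pi_i(y)$.
\end{enumerate}
The \emph{dimension} of the seed is $\max_i\dim\fm_i$.

For a simple graph $G$, a \emph{seed for $G$} is a seed for $(V(G);(\pi_e)_{e\in E(G)})$, where $\pi_e$ identifies the two ends of $e$ and no other pair of vertices.
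\end{definition}

\begin{theorem}\label{thm:seeds}
The following seeds exist.
\begin{enumerate}
\item Every graph has a seed of dimension at most $3$ over every $\FF$.
\item Every graph of girth at least $11$ has a seed of dimension at most $2$ over every $\FF$.
\item Let $X=(\ZZ/2)^2$, and let $\pi_1,\pi_2,\pi_3:X\to\ZZ/2$ be the three non-zero homomorphisms. There is a constant $k_0$ such that $(X;\pi_1,\pi_2,\pi_3)$ has a seed of dimension $k_0$ over $\QQ$ and over every sufficiently large finite prime field.
\end{enumerate}
\end{theorem}

Seeds are useful because of the following proposition, in which the dimensions do not depend on $n$.
We apply $\pi_i$ to a word in $X^n$ letter by letter.

\begin{proposition}\label{prop:power}
Suppose that $m\geq 2$ and that $(X;\pi_1,\dots,\pi_m)$ has a seed of dimension at most $k$ over $\FF$.
Then for every $n$ and every non-empty $Y\subseteq X^n$, there are families $\cF_i$ of $k$-flats in $D_\FF^{km}$ with $\abs{\cF_i}\leq\abs{\pi_i(Y)}$ that form at least $\abs{Y}$ joints, each using one flat from each family.
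\end{proposition}
\begin{proof}
Write $D=D_\FF$, and let $\Gamma=1+\fm\otimes D$ and $\Gamma_i=1+\fm_i\otimes D$.
We view $\Gamma$ as an affine space whose direction space is the right $D$-vector space $\fm\otimes D$.
Left multiplication by any $P\in\Gamma$ is a right $D$-linear bijection of $\fm\otimes D$.
Hence the coset
\[P\Gamma_i=P+P(\fm_i\otimes D)\]
is a flat of dimension $\dim\fm_i$ through $P$, and by (S1) the flats $P\Gamma_1,\dots,P\Gamma_m$ are independent.

For $g\in 1+\fm\otimes R$, let $g^{(j)}\in\Gamma$ be its image under the inclusion of $R$ as the $j$-th factor of $R^{\otimes n}\subseteq D$.
Since $\fm$ is commutative, elements with different superscripts commute.
For a word $\mathbf x=(x_1,\dots,x_n)$, define
\[P(\mathbf x)=g_{x_1}^{(1)}g_{x_2}^{(2)}\cdots g_{x_n}^{(n)}\in 1+\fm\otimes R^{\otimes n}.\]
Applying $\eps$ to every factor of $R^{\otimes n}$ except the $j$-th sends $P(\mathbf x)$ to $g_{x_j}$, because each $g_x$ lies in $1+\fm\otimes R^+$.
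So the points $P(\mathbf x)$ are distinct.
If $\pi_i(\mathbf x)=\pi_i(\mathbf y)$, then (S2) gives
\[P(\mathbf x)^{-1}P(\mathbf y)=\prod_{j=1}^n\big(g_{x_j}^{-1}g_{y_j}\big)^{(j)}\in\Gamma_i.\]
Thus the flat $P(\mathbf x)\Gamma_i$ depends only on $\pi_i(\mathbf x)$.
We finish by applying \cref{lem:project} to the points $P(\mathbf x)$ and the flats $P(\mathbf x)\Gamma_i$ with $\mathbf x\in Y$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main} assuming \cref{thm:seeds}]
Let $D=D_\FF$, where $\FF$ is $\QQ$ or a sufficiently large finite prime field.

For (a), let $N=2^n$, and apply \cref{prop:power} to \cref{thm:seeds}(3) with $Y=X^n$.
We obtain $4^n=N^2$ joints and at most $N$ flats in each family.
Each family has exactly $N$ flats, since any two of the three flats at a joint determine it.

For (b), apply \cref{thm:seeds}(1) to a triangle.
Let $3\mid n$, and let $Y$ be the set of words in which each vertex occurs $n/3$ times.
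By Stirling's formula,
\[\abs Y=3^{n-o(n)},\qquad \abs{\pi_e(Y)}=\binom{n}{n/3}=(27/4)^{n/3-o(n)}.\]
This gives the bound on $\theta_D(3,3)$, which exceeds $3/2$.
The remaining cases follow from \cref{lem:add-color} and monotonicity in $k$.

For (c), we use graphs with $v$ vertices, $\Omega(v^{10/9})$ edges and girth at least $11$.
These exist by the argument of Erd\H{o}s \cite{Erd59}: take a random graph whose edge probability is a small constant times $v^{-8/9}$, and delete an edge from each cycle of length at most $10$.
After deleting further edges, we get for every large $m$ such a graph with exactly $m$ edges and $v=O(m^{9/10})$ vertices.
\cref{thm:seeds}(2) and \cref{prop:power} with $Y=X^n$ give $v^n$ joints formed by at most $m(v-1)^n$ planes.
Therefore
\[\theta_D(2,m)\geq\frac{\ln v}{\ln(v-1)}\geq 1+\frac{1}{v\ln v}.\qedhere\]
\end{proof}

\begin{remark}
The set system used in (b), and its exponent, appear in the work of Kane and Tao \cite{KT17} as the extremal example for counting partitions of one set in a family into two others.
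\end{remark}

\section{Proof of the key construction}\label{sec:seeds}
We prove the three parts of \cref{thm:seeds} in order.
The subsections can be read independently.

\subsection{Seeds of dimension three}
The first seed is \cref{ex:spin} written for an arbitrary graph.

\begin{proof}[Proof of \cref{thm:seeds}(1)]
Let $V$ be the vector space with basis $(v_x)_{x\in V(G)}$, and set
\[\fm=(V\oplus\Lambda^2V)\otimes\FF^3.\]
For $v,w\in V$ and $a,b\in\FF^3$, define $(v\otimes a)(w\otimes b)=(v\wedge w)\otimes(a\times b)$.
Let every product with a factor in $\Lambda^2V\otimes\FF^3$ be zero.
This multiplication is commutative, because both $\wedge$ and $\times$ are antisymmetric.
All products of three elements vanish, so it is associative and nilpotent.

Let $\tau=(t_1,t_2,t_3)\in\FF^3\otimes R^+$.
The relations \cref{eq:so3} say that $\tau\times\tau=\tau$, and so
\[(v\otimes\tau)(w\otimes\tau)=(v\wedge w)\otimes\tau\quad\text{in }\fm\otimes R.\]
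The elements $g_x=1+v_x\otimes\tau$ are distinct, and $g_x^{-1}=1-v_x\otimes\tau$.
Hence
\[g_x^{-1}g_y=1+\omega_{xy}\otimes\tau,\qquad\text{where }\omega_{xy}=v_y-v_x-v_x\wedge v_y=-\omega_{yx}.\]
For an edge $e=xy$, let $\fm_e=\omega_{xy}\otimes\FF^3$.
Since $(v_y-v_x)\wedge(v_y-v_x)=0$, we have $\fm_e^2=0$.
So $\fm_e$ is a subalgebra of dimension $3$, and (S2) holds.
The elements $v_x\wedge v_y$ for distinct edges are linearly independent, which gives (S1).
\end{proof}

\subsection{Seeds of dimension two}
To save a dimension, we must avoid using $t_3$ on the edges.
We replace the relations \cref{eq:so3} by their consequences $[t_2,[t_1,t_2]]=t_1$ and $[[t_1,t_2],t_1]=t_2$.
These take longer to write as words in a group, which is the reason for the girth assumption.

\begin{proof}[Proof of \cref{thm:seeds}(2)]
Let $\fn$ be the ideal generated by $\alpha,\beta,\gamma$ in $\FF[\alpha,\beta,\gamma]/(\alpha^2,\beta^2,\gamma^2)$.
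Call an element of $1+\fn\otimes R$ \emph{elementary} if it has the form $1\pm\xi t_b$ with $\xi\in\{\alpha,\beta,\gamma\}$ and $b\in\{1,2\}$.
The inverse of an elementary element is elementary.
Write $(g,h)=ghg^{-1}h^{-1}$.
If $\xi,\eta\in\fn$ satisfy $\xi^2=\eta^2=0$, then expanding the product gives $(1+\xi s,1+\eta t)=1+\xi\eta[s,t]$ for all $s,t\in R$.
With $q=(1+\alpha t_1,1+\beta t_2)=1+\alpha\beta t_3$, we get
\[(1+\gamma t_2,\ q)=1+\alpha\beta\gamma\, t_1,\qquad (q,\ 1+\gamma t_1)=1+\alpha\beta\gamma\, t_2.\]
So for $a\in\{1,2\}$, there are elementary elements $h_{a,1},\dots,h_{a,10}$ whose product is $1+\alpha\beta\gamma\,t_a$.

Orient the edges of $G$ arbitrarily.
For an edge $e$ from $x$ to $y$, an index $a\in\{1,2\}$ and a vertex $z$, define
\[\delta_e(z)=\min\{10,\ \dist_{G-e}(x,z)\},\qquad g_z^{e,a}=h_{a,1}h_{a,2}\cdots h_{a,\delta_e(z)}.\]
Then $\delta_e(x)=0$, and $\delta_e(y)=10$ by the girth assumption.
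Along any edge other than $e$, the function $\delta_e$ changes by at most one.
Thus, for an edge $e'$ from $x'$ to $y'$,
\begin{equation}\label{eq:test}
(g_{x'}^{e,a})^{-1}g_{y'}^{e,a}\ \text{ is }\ \begin{cases}1+\alpha\beta\gamma\,t_a&\text{if }e'=e,\\ \text{$1$ or elementary}&\text{if }e'\neq e.\end{cases}
\end{equation}

Let $\fz$ be the algebra with basis $(\zeta_z)_{z\in V(G)}$ and zero multiplication.
Let $\fm$ be the direct product of $\fz$ and one copy of $\fn$ for each pair $(e,a)$.
Define $g_z\in 1+\fm\otimes R^+$ to have component $1+\zeta_zt_1$ in the first factor and component $g_z^{e,a}$ in the factor $(e,a)$.
The first component makes these elements distinct.

Fix an edge $e'$ from $x'$ to $y'$.
Every component of $g_{x'}^{-1}g_{y'}$ has the form $1+\xi t_b$ with $\xi^2=0$ and $b\in\{1,2\}$.
Therefore
\[g_{x'}^{-1}g_{y'}=1+f_{e',1}t_1+f_{e',2}t_2\]
for some $f_{e',1},f_{e',2}\in\fm$, where in each component one of these two elements is zero and the other has square zero.
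Their span $\fm_{e'}$ satisfies $\fm_{e'}^2=0$.
So it is a subalgebra, and (S2) holds.
By \cref{eq:test}, the coefficient of $\alpha\beta\gamma$ in the component $(e,a)$ of $f_{e',b}$ is $1$ if $(e',b)=(e,a)$ and $0$ otherwise.
Hence all the elements $f_{e',b}$ are linearly independent, which gives (S1).
\end{proof}

\subsection{A seed for the Latin square}\label{subsec:latin}
We work over $\QQ$ until the end of this subsection.
Let $X=(\ZZ/2)^2$, and let $\fb=\fsl_3^X$ be the Lie algebra of functions from $X$ to $\fsl_3$.
Let $\fb_0$ be the space of constant functions, and for $i\in[3]$ let $\fb_i$ be the space of functions $x\mapsto(-1)^{\pi_i(x)}a$ with $a\in\fsl_3$.
Then $\fb=\fb_0\oplus\fb_1\oplus\fb_2\oplus\fb_3$.
Since $[\fsl_3,\fsl_3]=\fsl_3$, we have
\begin{equation}\label{eq:perfect}
[\fb_1,\fb_2]=\fb_3,\qquad[\fb_2,\fb_3]=\fb_1,\qquad[\fb_3,\fb_1]=\fb_2.
\end{equation}
The subalgebra $\fa_i=\fb_0\oplus\fb_i$ consists of the functions that are constant on the two fibers of $\pi_i$.
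By \cref{eq:perfect}, any two of $\fa_1,\fa_2,\fa_3$ generate $\fb$.

Write $U=U(\fb)$, and define spaces of linear functionals
\[\cO_i=\{f\in U^*: f(\fa_iU)=0\},\qquad \cO_i^+=\{f\in\cO_i:f(1)=0\}.\]
One may think of $U^*$ as the ring of formal functions near the identity of $\mathrm{SL}_3^X$, and of $\cO_i$ as the functions that are constant on the cosets of a subgroup.
The algebras $\fm_i$ will be truncations of the $\cO_i^+$, so we need to understand the equation $f_1+f_2+f_3=0$.
Its solutions are analogous to the abelian relations of web geometry \cite{PP15}.
As in that subject, we first show that a solution is determined by its terms of low order.

Call an element of $\fb_0\cup\fb_1\cup\fb_2\cup\fb_3$ a \emph{letter}.
For $r\geq 2$, let $W_r$ be the span of $U_{\leq r}$ and of all products of $r+1$ letters that include a letter from each of $\fb_1$, $\fb_2$ and $\fb_3$.
In such a product, we can move the letter from $\fb_i$ to the front modulo $U_{\leq r}$.
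Hence
\begin{equation}\label{eq:W}
U_{\leq r}\subseteq W_r\subseteq U_{\leq r+1}\qquad\text{and}\qquad W_r\subseteq\fa_iU+U_{\leq r}\quad\text{for each }i\in[3].
\end{equation}
So the extra products give new equations without giving any $f_i$ new unknowns.
Set
\[\cE_r=\{(f_1,f_2,f_3)\in\cO_1^+\times\cO_2^+\times\cO_3^+:\ f_1+f_2+f_3\text{ vanishes on }W_r\}.\]
These spaces decrease with $r$.
We write $\cE_\infty$ for their intersection.

\begin{lemma}\label{lem:finite-type}
If $(f_1,f_2,f_3)\in\cE_r$ and each $f_i$ vanishes on $U_{\leq 2}$, then each $f_i$ vanishes on $U_{\leq r}$.
\end{lemma}
\begin{proof}
Let $3\leq j\leq r$, and suppose that each $f_i$ vanishes on $U_{\leq j-1}$.
The value of $f_i$ on a product of $j$ letters then does not depend on their order.
So it is zero if any of the letters lies in $\fa_i$.

Consider a product of $j$ letters.
If it includes a letter from $\fb_0$, then all three functionals vanish on it.
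If it includes letters from two of $\fb_1,\fb_2,\fb_3$, then two of the functionals vanish on it, and so does the third because their sum does.
By symmetry, it remains to treat products of $j$ letters from $\fb_1$.

Let $x_1,\dots,x_{j-1}\in\fb_1$, $y\in\fb_2$ and $z\in\fb_3$, and put $w=yzx_1\cdots x_{j-1}\in W_j\subseteq W_r$.
We have $f_2(w)=0$ and
\[f_3(w)=f_3([y,z]x_1\cdots x_{j-1}).\]
To evaluate $f_1(w)$, write
\[w=\big(x_1yz+[y,x_1]z+y[z,x_1]\big)x_2\cdots x_{j-1}.\]
The first term lies in $\fa_1U$.
Since $j\geq3$, each of the other two is a product of $j$ letters that includes $x_2\in\fa_1$.
Thus $f_1(w)=0$, and therefore $f_3(w)=0$.
By \cref{eq:perfect}, the elements $[y,z]$ span $\fb_1$, so $f_3$ vanishes on all products of $j$ letters from $\fb_1$.
The same is true for $f_1$, and hence for $f_2$.
The lemma follows by induction on $j$.
\end{proof}

\begin{lemma}\label{lem:no-relation}
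We have $\cE_\infty=0$.
\end{lemma}
\begin{proof}
Let $\cE$ be the space of triples in $\cO_1\times\cO_2\times\cO_3$ with sum zero.
It is the direct sum of $\cE_\infty$ and the space of triples $(c_1\eps,c_2\eps,c_3\eps)$ with $c_1+c_2+c_3=0$.
By \cref{lem:finite-type}, it is finite-dimensional.
It is also a $\fb$-module under the action $(b\cdot f_i)(u)=f_i(ub)$.
We will show that this action is trivial.
Then each $f_i$ vanishes on $U\fb=\ker\eps$, and the lemma follows.

By Weyl's theorem on complete reducibility, it suffices to show that every irreducible submodule $M$ of $\cE\otimes\CC$ is trivial.
Define $\lambda_i:M\to\CC$ by $\lambda_i(f_1,f_2,f_3)=f_i(1)$.
Then $\lambda_1+\lambda_2+\lambda_3=0$, and $\lambda_i$ is $\fa_i$-invariant, meaning that $\lambda_i(\fa_iM)=0$.
The $\lambda_i$ are not all zero, since $f_i(u)=\lambda_i(u\cdot(f_1,f_2,f_3))$.

If one of the $\lambda_i$ is zero, then the other two are opposite and non-zero.
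They are invariant under two of the subalgebras $\fa_i$, and hence under $\fb$.
As $M$ is irreducible, it is then trivial.

Now suppose that all three are non-zero.
Label $X$ by $[4]$ so that the fibers of $\pi_1,\pi_2,\pi_3$ give the partitions $12|34$, $13|24$ and $14|23$.
Write $M=V_1\otimes V_2\otimes V_3\otimes V_4$, where the $V_x$ are irreducible $\fsl_3(\CC)$-modules.
By Schur's lemma, the existence of the three invariant functionals forces $V_x\cong V_y^*$ for all $x\neq y$.
So all the $V_x$ are isomorphic to one module $V$ with a non-degenerate invariant bilinear form $B$.
Moreover, the values of $\lambda_1,\lambda_2,\lambda_3$ on $v_1\otimes v_2\otimes v_3\otimes v_4$ are non-zero constant multiples of
\[B(v_1,v_2)B(v_3,v_4),\qquad B(v_1,v_3)B(v_2,v_4),\qquad B(v_1,v_4)B(v_2,v_3),\]
respectively.
If $\dim V\geq 3$, choose $v_1,v_2$ with $B(v_1,v_2)\neq0$, then $v_3\neq 0$ with $B(v_1,v_3)=B(v_2,v_3)=0$, and then $v_4$ with $B(v_3,v_4)\neq0$.
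Only the first of the three expressions is non-zero, contradicting $\lambda_1+\lambda_2+\lambda_3=0$.
Thus $\dim V\leq 2$.
Every $\fsl_3(\CC)$-module of dimension at most $2$ is trivial, so $M$ is trivial.
\end{proof}

The last step would fail for $\fsl_2$, and this is why we chose $\fsl_3$ in \cref{def:D}.

\begin{lemma}\label{lem:truncate}
There is an $r\geq 2$ such that for every $(f_1,f_2,f_3)\in\cE_r$, each $f_i$ vanishes on $W_r$.
\end{lemma}
\begin{proof}
Let $\overline{\cE}_r$ be the space of restrictions to $U_{\leq 2}$ of the triples in $\cE_r$.
These finite-dimensional spaces decrease with $r$, so they are eventually equal to some space $\overline{\cE}$.
Given $\bar f\in\overline{\cE}$, choose for every $r$ a triple $f^{[r]}\in\cE_r$ that restricts to $\bar f$.
By \cref{lem:finite-type}, the triples $f^{[r]}$ and $f^{[s]}$ agree on $U_{\leq r}$ whenever $s\geq r$.
So the value of $f^{[r]}$ at each element of $U$ is eventually constant, and the limit is a triple in $\cE_\infty$ that restricts to $\bar f$.
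\cref{lem:no-relation} gives $\bar f=0$.

Hence $\overline{\cE}_r=0$ for some $r$.
For a triple in $\cE_r$, each $f_i$ vanishes on $U_{\leq r}$ by \cref{lem:finite-type}, and therefore on $W_r$ by \cref{eq:W}.
\end{proof}

\begin{proof}[Proof of \cref{thm:seeds}(3)]
For a $\QQ$-algebra $A$, the space $\Hom(U,A)$ is an algebra with unit $\eps$ under the convolution
\[(f*f')(u)=\sum f(u')f'(u''),\qquad\text{where }\Delta u=\sum u'\otimes u''.\]
Let $W=W_r$ with $r$ as in \cref{lem:truncate}.
For $u\in U_{\leq r+1}$, we have $\Delta u\in u\otimes1+1\otimes u+U_{\leq r}\otimes U_{\leq r}$.
So $\Delta W\subseteq W\otimes W$.
It follows that convolution is defined on $\Hom(W,A)=W^*\otimes A$, and that restriction to $W$ is an algebra homomorphism.
The algebra $W^*$ is commutative because $U$ is cocommutative.

Let $\fm=\{f\in W^*:f(1)=0\}$, so that $W^*=\QQ\oplus\fm$.
The convolution of $j+1$ functionals that vanish at $1$ vanishes on $U_{\leq j}$, so $\fm$ is a nilpotent algebra.
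Let $\fm_i\subseteq\fm$ be the space of restrictions of elements of $\cO_i^+$.
For $a\in\fb$ we have
\begin{equation}\label{eq:leibniz}
\Delta(au)=\sum\big(au'\otimes u''+u'\otimes au''\big).
\end{equation}
This shows that $\cO_i^+$ is closed under convolution, so $\fm_i$ is a subalgebra.
\cref{lem:truncate} is exactly the statement (S1).

Evaluation at $x\in X$ is a Lie algebra homomorphism $\fb\to\fsl_3$, and it extends to an algebra homomorphism $\rho_x:U\to R$.
Let $g_x\in W^*\otimes R$ be the restriction of $\rho_x$ to $W$.
The map $\rho_x-\eps$ vanishes at $1$ and takes values in $R^+$, so $g_x\in1+\fm\otimes R^+$.
The $g_x$ are distinct because $\fb\subseteq W$.

The convolution inverse of $\rho_x$ is $\rho_x\circ\anti$.
Thus $g_x^{-1}g_y$ is the restriction of $\psi=(\rho_x\circ\anti)*\rho_y$.
By \cref{eq:leibniz},
\[\psi(au)=\sum\rho_x(\anti u')\,\big(\rho_y(a)-\rho_x(a)\big)\,\rho_y(u'').\]
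If $\pi_i(x)=\pi_i(y)$ and $a\in\fa_i$, then the middle factor is zero.
In that case $\psi-\eps$ vanishes on $\fa_iU$ and at $1$, so its coordinates in any basis of $R$ belong to $\cO_i^+$.
This gives (S2), and we have a seed over $\QQ$.
Let $k_0$ be its dimension.

Finally, choose a basis of $\fm$ that contains bases of $\fm_1,\fm_2,\fm_3$.
For $R$, use the ordered monomials in a $\ZZ$-basis of $\fsl_3(\ZZ)$, which have integer structure constants.
The multiplication of $\fm$ and the elements $g_x^{\pm1}$ are then described by finitely many rational numbers.
Reduce them modulo a prime that divides none of their denominators and is large enough to keep the $g_x$ distinct.
All the identities persist, so we obtain a seed of the same dimension.
\end{proof}

\section{Application on entropic matroids}\label{sec:entropic}
In positive characteristic, our configurations can be written with matrices of finite size.
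The passage from such representations to multilinear and entropic ones is standard (see \cite{SA98,PvZ13}), and we include it for completeness.

\begin{proof}[Proof of \cref{thm:entropic} using \cref{thm:main}]
Let $\FF$ be a sufficiently large finite prime field, and take any finite configuration of $k$-flats in $D_\FF^{km}$ with at least one joint.
Let $E$ consist of the joints together with $k+1$ affinely independent points from each flat.
Represent each point $e\in E$ by the column vector $(1,e)$, and let $\rk(S)$ be the dimension of the right span of the vectors of $S\subseteq E$.
This defines a simple matroid of rank $km+1$.
Each flat $F$ of the configuration gives a $k$-flat $F\cap E$ of the matroid, and each joint remains a joint.
It is enough to show that this matroid is multilinear.

All coordinates lie in $D'=D_{\FF,n}$ for some $n$.
By \cref{prop:env}(3), the ring $D'$ is finite-dimensional over its center $K$.
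Hence $D'\otimes_K\overline K$ is the algebra of $s\times s$ matrices over the algebraic closure $\overline K$, for some $s$.
Replace each entry of $(1,e)$ by its matrix to obtain a matrix $M_e$ with $s$ columns.
Let $M_S$ be the matrix formed by placing the $M_e$ with $e\in S$ side by side.
Over $D'$, invertible row and column operations turn the matrix with columns $(1,e)$, $e\in S$, into an identity matrix of size $\rk(S)$ bordered by zeros.
Therefore $M_S$ has rank $s\cdot\rk(S)$.

The entries of $M_E$ and the inverses of its non-zero minors generate a finitely generated $\FF$-algebra.
Its quotient by a maximal ideal is a finite field $\FF_q$.
Passing to this quotient does not change which minors vanish, so we may assume that $M_E$ has entries in $\FF_q$.
Let $\xi$ be a uniformly random row vector over $\FF_q$, and set $Z_e=\xi M_e$.
Then $(Z_e)_{e\in S}$ is uniform on the row space of $M_S$, and so
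\[H\big((Z_e)_{e\in S}\big)=(s\log_2q)\cdot\rk(S).\qedhere\]
\end{proof}

\section{Partial shadows without incidence geometry}\label{sec:shadow}
We now turn to \cref{thm:partial,thm:BE}.
Nothing from the earlier sections is used here.

\subsection{The partial shadow phenomenon}
Recall that $\rho^*(\cH)$ is the least total weight of a function $w:E(\cH)\to\RR_{\geq0}$ with $\sum_{e\ni i}w(e)\geq1$ for every $i\in[d]$.
For any such $w$ and any random variables $Z_1,\dots,Z_d$ with finite support, Shearer's inequality \cite{CGFS86} states that
\[H(Z_1,\dots,Z_d)\leq\sum_ew(e)H\big((Z_i)_{i\in e}\big).\]
We follow Friedgut and Kahn \cite{FK98}, except that our random variables are color classes instead of single vertices.

\begin{proof}[Proof of \cref{thm:partial}]
Let $G$ be a hypergraph with $n$ edges, and let $\cA$ be the family of $(d+t)$-sets that span a copy of $\cC_t(\cH)$.
We may assume that $\cA$ is non-empty.
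For each $A\in\cA$, fix a bijection $\sigma_A:[d+t]\to A$ that sends the edges of $\cC_t(\cH)$ to edges of $G$.
Color the vertices of $G$ independently and uniformly with the colors $1,\dots,d$.
Call $A$ \emph{good} if $\sigma_A(i)$ has color $i$ for all $i\in[d]$.
This puts no condition on the other $t$ vertices, so some coloring has at least $d^{-d}\abs\cA$ good sets.

Fix such a coloring.
Let $A$ be a uniformly random good set, and let $Z_i$ be the set of its vertices of color $i$.
Then $(Z_1,\dots,Z_d)$ determines $A$.
For an edge $e$ of $\cH$, the set $A\setminus\sigma_A([d]\setminus e)$ is an edge of $G$.
It contains every vertex of $A$ whose color lies in $e$, so it determines $(Z_i)_{i\in e}$.
Hence $H((Z_i)_{i\in e})\leq\log_2n$.
Shearer's inequality now gives $\abs\cA\leq d^dn^{\rho^*(\cH)}$.
\end{proof}

\subsection{The Bollob\'as--Eccles bound}
For the exact bound, we let the sets compete in a random contest, with handicaps chosen to make the contest fair.
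The handicaps play the same role as those in the polynomial method of \cite{YZ23,TYZ22}.
Their existence comes from the usual variational argument for power diagrams with prescribed masses \cite{AHA98}.

\begin{proof}[Proof of \cref{thm:BE}]
Let $\cA$ be a non-empty finite family of finite sets of equal size.
Suppose that each $A\in\cA$ has a distinguished subset $\sigma(A)$ of size $d$, and let
\[\cB=\{A\setminus\{i\}:A\in\cA,\ i\in\sigma(A)\}.\]
Write $\abs\cA=\binom yd$ with $y\geq d$.
It suffices to prove that $\abs\cB\geq\binom y{d-1}$.

Give the elements $i$ of the ground set independent exponential random variables $Z_i$ with mean $1$.
Given positive numbers $(\lambda_A)_{A\in\cA}$, say that $A$ \emph{wins} if it maximizes $\lambda_A/\prod_{i\in A}Z_i$.
The sets are distinct, so ties have probability zero.
We claim that the $\lambda_A$ can be chosen so that all sets are equally likely to win.
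Consider the continuous function
\[\Phi(\alpha)=\EE\max_{A\in\cA}\Big(\alpha_A-\sum_{i\in A}\ln Z_i\Big),\qquad\alpha\in\RR^{\cA}.\]
Since $\Phi(\alpha)\geq\max_A\alpha_A-O(1)$, it attains a minimum on the hyperplane $\sum_A\alpha_A=0$.
Put $\lambda_A=e^{\alpha_A}$ at a minimizer.
By dominated convergence, the derivative of $\Phi$ in the direction that raises $\alpha_A$ and lowers $\alpha_{A'}$ at unit rate is the difference of the winning probabilities of $A$ and $A'$.
This derivative is zero, which proves the claim.

For $A\in\cA$ and $i\in\sigma(A)$, define
\[b(A,i)=\lambda_A\Big/\sum_{A'\in\cA,\ A'\supseteq A\setminus\{i\}}\lambda_{A'}.\]
Grouping the pairs $(A,i)$ by the set $A\setminus\{i\}$ shows that
\begin{equation}\label{eq:sum-b}
\sum_{A\in\cA}\sum_{i\in\sigma(A)}b(A,i)\leq\abs\cB.
\end{equation}

Fix $A$.
For $i\in\sigma(A)$, let $T_i$ be the minimum of $Z_j\lambda_A/\lambda_{A'}$ over all $A'\in\cA$ of the form $(A\setminus\{i\})\cup\{j\}$ with $j\notin A$.
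Then $T_i$ is exponential with rate $s_i=1/b(A,i)-1$, where rate zero means that $T_i=\infty$.
If $A$ wins, then $Z_i\leq T_i$ for all $i\in\sigma(A)$.
The $T_i$ depend only on the variables $Z_j$ with $j\notin A$.
Conditioning on these variables and then using H\"older's inequality, we get
\[\frac1{\abs\cA}\leq\EE\prod_{i\in\sigma(A)}\big(1-e^{-T_i}\big)\leq\prod_{i\in\sigma(A)}\Big(\EE\big(1-e^{-T_i}\big)^d\Big)^{1/d}.\]
The beta integral gives
\[\EE\big(1-e^{-T_i}\big)^d=\frac{d!}{(s_i+1)\cdots(s_i+d)}=\varphi\big(b(A,i)\big),\qquad\text{where }\ \varphi(b)=d!\prod_{j=0}^{d-1}\frac{b}{1+jb}.\]

Each factor $b/(1+jb)$ is increasing and concave for $b>0$, so $\ln\varphi$ is increasing and concave.
Let $\kappa=d\abs\cA/\abs\cB\geq1$.
Take logarithms in the bound for $1/\abs\cA$, and average over $A$.
Jensen's inequality and \cref{eq:sum-b} give
\[\binom yd^{-1}\leq\varphi(1/\kappa)=\binom{\kappa+d-1}{d}^{-1}.\]
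Hence $\kappa\leq y-d+1$, and
\[\abs\cB=\frac d\kappa\binom yd\geq\frac{d}{y-d+1}\binom yd=\binom y{d-1}.\qedhere\]
\end{proof}

\end{document}
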